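\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle_T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Helicity cascade under uniform strain]{Helicity cascade and inertial range for the 3D Navier--Stokes equations under uniform strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
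\maketitle

\begin{abstract}
We consider the 3D Navier--Stokes equations in a periodic box deformed by the strain $\operatorname{diag}(1-h,h,-1)$, $0<h\le\frac12$. The fluid is driven by a small analytic force which is independent of the viscosity $\nu$ and does not decay in time. We prove that the solution is globally smooth and bounded in $C^{h-\delta}$, uniformly in $t\ge0$ and $0\le\nu\le1$. For an open set of forces, the long-time average of the helicity dissipation stays positive as $\nu\to0$, and the energy above wavenumber $K$ lies between multiples of $K^{-2h-\delta}$ and $K^{-2h+\delta}$ for $1\le K\le\nu^{-1/2+\delta}$.
\end{abstract}

\section{Introduction}

Let $0<h\le\frac12$ and $S=\operatorname{diag}(\lambda_1,\lambda_2,-1)$, where $\lambda_1=1-h$ and $\lambda_2=h$. The straining flow $Sx$ is an irrotational steady solution of the Navier--Stokes equations. Writing the velocity as $v=Sx+u$, we study the forced system
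\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\pa_tu+(Sx+u)\cdot\na u+Su+\na p=\nu\Delta u+\eps F,\\
&\dv u=0,\qquad u|_{t=0}=\eps U_{in}.
\end{aligned}\right.
\end{equation}
The vorticity is $\omega=\curl u$. The functions $u,p,F$ are periodic with respect to the lattice $\Lambda_t=e^{tS}\Lambda$, where $\Lambda$ has covolume one. Their frequencies lie in the dual lattice $\Lambda_t^*=e^{-tS}\Lambda^*$. We assume that the box does not degenerate:
\begin{equation}\label{eq:lattice}
|k|\ge k_0>0\qquad\text{for all }k\in\Lambda^*_t\setminus\{0\},\ t\ge0.
\end{equation}
This holds for every $h$ if $\Lambda^*$ is a multiple of the ring of integers of a totally real cubic field, since $|k_1k_2k_3|$ is then bounded below. Such lattices give the generalized Kraynik--Reinelt boundary conditions used to simulate extensional flows \cite{KR,Dob,Hu}.

We denote the average over $\R^3/\Lambda_t$ by $\fint$, and set $\av{g}=\frac1T\int_0^T\fint g\,dx\,dt$. The strain exchanges energy with $u$, but it does not change the helicity $\fint u\cdot\omega$ \cite{Mof}. Indeed, since $S$ is symmetric and traceless,
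\begin{equation}\label{eq:helicity}
\frac d{dt}\fint u\cdot\omega=2\eps\fint u\cdot\curl F-2\nu\fint\na u:\na\omega .
\end{equation}

Without viscosity and nonlinearity, \eqref{eq:NS} reduces to the equation of rapid distortion theory \cite{BP,Pea,HC},
\begin{equation}\label{eq:lin}
\pa_tU+Sx\cdot\na U+SU+\na P=F,\qquad \dv U=0,\qquad U|_{t=0}=U_{in}.
\end{equation}
If $P_k$ is the orthogonal projection onto $k^\perp$, its solution is
\begin{equation}\label{eq:linsol}
\hat U(t,k)=P_k\Big[e^{-tS}\hat U_{in}(e^{tS}k)+\int_0^te^{-(t-\tau)S}\hat F(\tau,e^{(t-\tau)S}k)\,d\tau\Big].
\end{equation}
Two phenomena can be read from this formula. First, an eddy injected at unit scale is flattened into a vortex sheet. When the thickness is $1/K$, the velocity has size $K^{-h}$, which suggests the energy spectrum $E(k)\sim k^{-1-2h}$. For $h=\frac12$ this is the $k^{-2}$ spectrum of Townsend's strained sheets \cite{Tow}. Second, the sheet keeps its helicity, which is therefore carried to arbitrarily small scales. Helicity cascades have been discussed in turbulence theory since the work of Brissaud, Frisch, L\'eorat, Lesieur and Mazure \cite{BFLLM} and Kraichnan \cite{Kra}.

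For the nonlinear system this picture is not obviously correct, even when $\eps$ is small. The thinnest sheets would have vorticity $\eps\nu^{-(1-h)/2}$, which is much larger than the strain as $\nu\to0$. They are exposed to the Kelvin--Helmholtz instability, and the force keeps producing new eddies which bend them. Smoothness of the force is not expected to guarantee regularity either; see \cite{LR} and the references therein for recent work on blow-up with smooth forcing. We are thus led to the following question.

\smallskip
{\it Can a fixed large-scale force sustain a cascade in the 3D Navier--Stokes equations? That is, after taking long-time averages, can one prove a power law over an inertial range, and the dissipation of an inviscid invariant at a rate which does not vanish with $\nu$?}
\smallskip

The closest results known to us are the following.
\begin{itemize}
\item Bru\`e and De Lellis \cite{BD} constructed solutions with anomalous dissipation of energy, and Cheskidov \cite{Ch} obtained it for long-time averages; see also \cite{CP}. In \cite{BD,Ch} the forces depend on $\nu$ and are uniformly bounded only in norms of limited regularity. Bardos, Boutros and Titi \cite{BBT} proved a boundary-driven anomaly, in finite time, for a 2D hydrostatic model.
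\item Helicity is conserved by Euler flows in $L^3_tB^{2/3}_{3,c(\mathbb N)}$ \cite{CCFS}. Giri, Kwon and Novack \cite{GKN} constructed weak Euler solutions with non-constant generalized helicity. These come from convex integration and not from an inviscid limit.
\item For a passive scalar, Batchelor's spectrum \cite{Bat} was established in cumulative form by Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}, and refined in \cite{CR}. Liss and Mattingly \cite{LM} treated a smooth deterministic source at zero diffusivity. There the cascading quantity does not act on the flow.
\end{itemize}

We answer the question affirmatively for \eqref{eq:NS}. Fix $R\ge1$. We call $(F,U_{in})$ \emph{admissible} if both fields are real, periodic, divergence free and of mean zero, $F$ is continuous, and
\begin{equation}\label{eq:adm}
\|\pa_x^\alpha F(t)\|_{L^\infty}+\|\pa_x^\alpha U_{in}\|_{L^\infty}\le R^{|\alpha|}\alpha!\qquad\text{for all }\alpha\text{ and }t\ge0.
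\end{equation}
We define the helicity input of the linear flow and the energy above wavenumber $K$ by
\[
\eta=\liminf_{T\to\infty}2\av{U\cdot\curl F},\qquad
\cT_T(K)=\frac1T\int_0^T\sum_{|k|\ge K}|\hat u(t,k)|^2\,dt .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:lattice} and let $0<\delta<h$. There are $\eps_0,C>0$ such that the following holds for every admissible $(F,U_{in})$, $0<\eps\le\eps_0$ and $0\le\nu\le1$.

\noindent 1. Global regularity. The system \eqref{eq:NS} has a unique global solution which is smooth in $x$, and for all $t\ge0$,
\begin{equation}\label{eq:thm1}
\|u(t)\|_{C^{h-\delta}}\le C\eps,\qquad \nu\|\na u(t)\|_{L^\infty}^2\le C\eps^2\nu^{h-\delta}.
\end{equation}
If moreover $\eta>0$, there are $\eps_1,\nu_1,c>0$ such that the following holds for $0<\eps\le\eps_1$ and $0\le\nu\le\nu_1$.

\noindent 2. Anomalous dissipation of helicity. If $\nu>0$, then
\begin{equation}\label{eq:thm2}
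\liminf_{T\to\infty}2\nu\av{\na u:\na\omega}\ge\tfrac12\eta\eps^2 .
\end{equation}
If $\nu=0$, then $\liminf_{T\to\infty}\frac1T\fint u(T)\cdot\omega(T)\ge\frac12\eta\eps^2$.

\noindent 3. Inertial range. For $1\le K\le\nu^{-1/2+\delta}$ (for all $K\ge1$ if $\nu=0$),
\begin{equation}\label{eq:thm3}
c\eps^2K^{-2h-\delta}\le\liminf_{T\to\infty}\cT_T(K)\le\limsup_{T\to\infty}\cT_T(K)\le C\eps^2K^{-2h+\delta}.
\end{equation}
The constants depend only on $h,\delta,k_0,R$, and $\eps_1,\nu_1,c$ also on $\eta$. In particular they are independent of $\nu$ and $\eps$.
\end{theorem}

\begin{remark}
The condition $\eta>0$ involves only the explicit formula \eqref{eq:linsol}. It is open in the analytic norm of \eqref{eq:adm}, and it holds for a lattice of Gaussian helical stirrers; see Section \ref{sec:example}.
\end{remark}

\begin{remark}
Taking $K=\nu^{-1/2+\delta}$ in \eqref{eq:thm3} gives $\liminf_T\nu\av{|\na u|^2}\ge c\eps^2\nu^{h+3\delta}$. Hence, for fixed $\eps$ and small $\delta$, the vorticity does exceed the strain by a power of the Reynolds number. Up to $\delta$, \eqref{eq:thm3} is the cumulative form of the $k^{-2}$ law when $h=\frac12$, and of the $k^{-5/3}$ law when $h=\frac13$.
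\end{remark}

\begin{remark}
The cascade is driven by the imposed strain, and the theorem makes no claim about a fixed torus. The exponent in \eqref{eq:thm3} is selected by $S$ and not by Kolmogorov's mechanism. In fact, by \eqref{eq:thm1} the dissipation of energy tends to zero with $\nu$, while that of helicity does not.
\end{remark}

The proof has three ingredients. First, we let the solution determine two vector fields tangent to its sheets, and we estimate all derivatives along them in a Gevrey class. The stretching damps the $n$-th tangential derivative at a rate proportional to $n$, and this pays for the Kelvin--Helmholtz loss. Second, the transport term splits into a tangential part and a part with a Lipschitz coefficient, so the large shear never enters the estimates. Third, a monotonicity formula for velocity increments carries the lower bound from the forcing scale through the inertial range.

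Regularity along a transported frame is Chemin's idea \cite{Che}, extended to three dimensions in \cite{GS} and to viscous flows in \cite{Dan}. Gevrey estimates in coordinates that follow the solution are central to \cite{BM}. Tangential analyticity is the classical setting for vortex sheets \cite{SSBF}, and the stabilizing effect of stretching is known from linear theory \cite{MG,DHJS}.

\section{Proof of Theorem \ref{thm:main}}

This section reduces the theorem to five propositions, which are proved afterwards.

\subsection{Notation and conventions}
We fix $\gamma\in(0,h)$ and put $s=1+\gamma\in(1,\frac32)$. Constants implied by $\lesssim$ may depend on $h,\gamma,k_0,R$, but never on $\nu,\eps,T$ or on the order $n$ of differentiation, unless indicated.

The indices $i,j$ take the values $1,2$ and are summed when repeated; the index of $\lambda_i$ does not count as a repetition. We write $k'=(k_1,k_2)$, $\na'=(\pa_1,\pa_2)$ and $\be_3=(0,0,1)$.

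Periodic functions are regarded as bounded functions on $\R^3$. For non-integer $a$, $C^a=B^a_{\infty,\infty}(\R^3)$ is the H\"older space, and $\Delta_l$, $l\ge-1$, are the dyadic blocks \cite{BCD}. We abbreviate $\|\cdot\|=\|\cdot\|_{C^\gamma}$. By \eqref{eq:lattice}, $\Delta^{-1}$ maps periodic functions of mean zero from $C^a$ to $C^{a+2}$, uniformly in $t$. The Leray projector $\PP=I-\na\Delta^{-1}\dv$ is therefore uniformly bounded on $C^a$.

\subsection{The adapted frame}
Let $\cL=\pa_t+v\cdot\na-\nu\Delta$. We define $X_i=\pa_i+\theta_i\pa_3$, where the periodic functions $\theta_i$ solve
\begin{equation}\label{eq:theta}
(\cL+1+\lambda_i)\theta_i=X_iu_3-\theta_jX_iu_j,\qquad\theta_i|_{t=0}=0.
\end{equation}
We also view $X_i$ as a vector. The equation is chosen so that
\begin{equation}\label{eq:frame}
\cL X_i-X_i\cdot\na v=-\lambda_iX_i-(X_iu_j)X_j .
\end{equation}
Consequently
\begin{equation}\label{eq:comm}
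[\cL,X_i]=-\lambda_iX_i-(X_iu_j)X_j-2\nu\na\theta_i\cdot\na\pa_3 .
\end{equation}
The fields $X_1$ and $X_2$ need not commute. Let $\beta_i=\dv X_i=\pa_3\theta_i$. Taking the divergence of \eqref{eq:frame} and using $\dv v=0$, we get
\begin{equation}\label{eq:beta}
(\cL+\lambda_i)\beta_i=-X_jX_iu_j-(X_iu_j)\beta_j .
\end{equation}
Finally, let $q=u_3-\theta_iu_i$ be the flux across the frame. Incompressibility gives
\begin{equation}\label{eq:q}
u\cdot\na=u_iX_i+q\,\pa_3,\qquad \pa_3q=-X_iu_i-\beta_iu_i .
\end{equation}
Thus $q$ is one derivative smoother than $u$, at the price of a tangential derivative.

\subsection{Main estimate}
By the local theory recalled in Section \ref{sec:local}, $(u,p,\theta)$ exists and is analytic in $x$ on a maximal interval $[0,T^*)$. Fix $T<T^*$.

For a word $I=(i_1,\dots,i_n)$ in the letters $1,2$, let $X^I=X_{i_1}\cdots X_{i_n}$ and $|I|=n$. To a function $g$ we associate the sequences
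\[
[g]_n=\sup_{t\le T}\max_{|I|=n}\|X^Ig\|,\qquad
[g]^\infty_n=\sup_{t\le T}\max_{|I|=n}\|\na X^Ig\|_{L^\infty}.
\]
We define $[g]'_n$ and $[g]''_n$ like $[g]_n$, but with one, respectively two, of the derivatives $\pa_1,\pa_2,\pa_3$ inserted at arbitrary places in $X^I$. For a nonnegative sequence $A$ and $\rho\ge0$, let
\[
|A|_\rho=\sum_{n\ge0}\frac{A_n}{(n+1)^\rho(n!)^s}.
\]
This norm gets weaker as $\rho$ increases. We set
\[
\tn{g}_\rho=|[g]|_\rho+\nu^{1/2}|[g]'|_{\rho+1/2}+\nu|[g]''|_{\rho+1},
\]
and we control the solution through
\begin{equation}\label{eq:E}
\cE(T)=\tn{u}_0+\tn{\theta}_{s-1}+\tn{\beta}_{2s-1}+|[\theta]'|_{2s-1}+\nu^{1/2}|[\theta]''|_{2s-1/2}.
\end{equation}
Since $s>1$, analyticity implies that all these series converge and that $\cE$ is continuous in $T$. Also $\cE(0)\lesssim\eps$, by \eqref{eq:adm}.

\medskip\noindent{\bf Bootstrap hypothesis.} We assume $\cE=\cE(T)\le\kappa$, where $\kappa>0$ is a small constant depending only on $h,\gamma,k_0,R$.
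\medskip

In Section \ref{sec:elliptic} we estimate the pressure and the defect of incompressibility.

\begin{proposition}\label{prop:elliptic}
Let
\[
D_n=\sup_{t\le T}\max_{|I|=n}\big((n+1)\|\dv X^Iu\|_{C^{\gamma-1}}+\nu\|\dv X^Iu\|_{C^{1+\gamma}}\big).
\]
Under the bootstrap hypothesis, $|[\na p]|_s\lesssim\cE$ and $|D|_1\lesssim\cE^2$.
\end{proposition}

The next two propositions are proved in Sections \ref{sec:velocity} and \ref{sec:frame}.

\begin{proposition}\label{prop:velocity}
Under the bootstrap hypothesis, $\tn u_0\lesssim\eps+\cE^2$.
\end{proposition}

\begin{proposition}\label{prop:frame}
Under the bootstrap hypothesis, $\cE\lesssim\tn u_0+\cE^2$. Moreover $\|\na u\|_{L^\infty}\le C_\nu e^{Ct}$ on $[0,T]$, with constants independent of $T$.
\end{proposition}

Together they give $\cE\le C(\eps+\cE^2)$. We choose $\kappa\le1/(2C)$ and then $\eps_0\ll\kappa$. By continuity, $\cE(T)\lesssim\eps$ for all $T<T^*$. Then $\theta$ and $\na u$ are bounded on bounded time intervals, so that
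\begin{equation}\label{eq:global}
T^*=\infty,\qquad\sup_{T\ge0}\cE(T)\lesssim\eps .
\end{equation}
Interpolating between $\|u\|\lesssim\eps$ and $\nu\|u\|_{C^{2+\gamma}}\lesssim\eps$, and likewise for $\theta$, we obtain
\begin{equation}\label{eq:visc}
\nu\|\na u\|_{L^\infty}^2\lesssim\eps^2\nu^\gamma,\qquad
\nu\|\na^2u\|_{L^\infty}+\nu\|\na^2\theta\|_{L^\infty}\lesssim\eps\nu^{\gamma/2}.
\end{equation}

Section \ref{sec:linear} shows that the large scales follow the linear flow for all time.

\begin{proposition}\label{prop:linear}
We have $\sup_{t\ge0}\|\eps^{-1}u(t)-U(t)\|_{L^\infty}\to0$ as $\eps+\nu\to0$, uniformly over admissible data.
\end{proposition}

Section \ref{sec:lower} treats the small scales. Let $\delta_rg(x)=g(x+r\be_3)-g(x)$.

\begin{proposition}\label{prop:lower}
Let $\eta>0$, $h<\sigma<1$ and $\sigma\ne\lambda_1$. There are $\eps_1,\nu_1,r_1,c_1>0$ such that
\[
\liminf_{T\to\infty}\av{|\delta_ru|^2}\ge c_1\eps^2r^{2\sigma}
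\]
whenever $\eps\le\eps_1$, $\nu\le\nu_1$, $0<r\le r_1$ and $\nu^\gamma\le c_1r^{2\sigma}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma<h<\sigma$, with $\sigma\neq\lambda_1$, so close to $h$ that $\gamma\ge h-\delta/2$ and that $a=2\sigma(1-\gamma)/(1-\sigma)$ satisfies
\[
a\le2h+\delta,\qquad(\tfrac12-\delta)a<\gamma .
\]
Part 1 follows from \eqref{eq:global} and \eqref{eq:visc}.

By Proposition \ref{prop:linear}, $\liminf_T2\eps\av{u\cdot\curl F}\ge\frac12\eta\eps^2$ if $\eps+\nu$ is small. We average \eqref{eq:helicity} in time. When $\nu>0$ the helicity is bounded in time by \eqref{eq:thm1}, and we get \eqref{eq:thm2}. When $\nu=0$ we get its linear growth. This proves part 2.

The bound $\|u\|\lesssim\eps$ gives
\[
\sum_{|k|\ge K}|\hat u|^2\lesssim\eps^2K^{-2\gamma},\qquad
\sum_{|k|<K}|k|^2|\hat u|^2\lesssim\eps^2K^{2-2\gamma}.
\]
The first estimate is the upper bound in \eqref{eq:thm3}. The second yields
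\[
\av{|\delta_ru|^2}\le4\cT_T(K)+C\eps^2r^2K^{2-2\gamma}.
\]
Take $r=c_2K^{-(1-\gamma)/(1-\sigma)}$. Then $r^{2\sigma}=c_2^{2\sigma}K^{-a}$ and $r^2K^{2-2\gamma}=c_2^{2-2\sigma}r^{2\sigma}$. We fix $c_2\le r_1$ with $Cc_2^{2-2\sigma}\le c_1/2$. For $K\le\nu^{-1/2+\delta}$ we have $\nu^\gamma K^a\le\nu^{\gamma-(1/2-\delta)a}$, so Proposition \ref{prop:lower} applies once $\nu_1$ is small. Hence $\liminf_T\cT_T(K)\ge c\eps^2K^{-a}$, which proves part 3.
\end{proof}

\section{Toy model and the Gevrey weight}

\subsection{The toy model}
The following heuristic explains the choice of $s$ and is not used in the proof. A sheet of thickness $1/K$ has a velocity jump $\eps K^{-h}$. A ripple of tangential wavenumber $\ell\le K$ grows on it at a rate at most $\eps\ell K^{-h}\le\eps\ell^{1-h}$. Meanwhile the strain lengthens the ripple. Its amplitude $w$ is modelled by
\[
\dot w=\eps\ell^{1-h}w,\qquad\dot\ell=-h\ell .
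\]
The quantity $e^{\ell^{1/s}}w$ decreases for $\ell\ge1$ if $1/s\ge1-h$ and $\eps$ is small. This condition does not involve $K$, and $s=1+\gamma$ satisfies it.

\subsection{Basic estimates for the weight}
For nonnegative sequences, set $A^+_n=A_{n+1}$ and
\[
(A*B)_n=\sum_{k=0}^n\binom nkA_kB_{n-k},\qquad
(A\circ B)_n=\sum_{k=0}^{n-1}\binom n{k+1}A_kB_{n-1-k}.
\]
Leibniz's rule gives $[g_1g_2]\lesssim[g_1]*[g_2]$, and clearly $[X_ig]\le[g]^+$. The operation $\circ$ arises from commutators.

\begin{lemma}\label{lem:seq}
For $0\le\rho\le10$,
\[
|A^+|_{\rho+s}\lesssim|A|_\rho,\qquad
|A*B|_\rho\lesssim|A|_\rho|B|_\rho,\qquad
|A\circ B|_\rho\lesssim|A|_{\rho+s}|B|_{\rho+s-1}.
\]
\end{lemma}

\begin{proof}
The first estimate is immediate. For the others we use
\[
\binom nm(n!)^{-s}=\binom nm^{1-s}(m!)^{-s}((n-m)!)^{-s}.
\]
If $1\le m\le n/2$, then $\binom nm\ge\frac nm2^{m-1}\ge2^m$. Together with the symmetry $m\leftrightarrow n-m$, this gives
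\begin{align*}
(n+1)^{-\rho}\tbinom nm^{1-s}&\lesssim(m+1)^{-\rho}(n-m+1)^{-\rho},&&0\le m\le n,\\
(n+1)^{-\rho}\tbinom nm^{1-s}&\lesssim m^{-\rho}(n-m+1)^{-\rho-s+1},&&1\le m\le n.
\end{align*}
The first line proves the bound for $A*B$. The second, with $m=k+1$ and $(m!)^{-s}=m^{-s}(k!)^{-s}$, proves the bound for $A\circ B$.
\end{proof}

\begin{lemma}\label{lem:order}
Changing the positions of the ordinary derivatives in one of the expressions defining $[g]'_n$ or $[g]''_n$ changes it, in $C^\gamma$, by at most
\[
C([\theta]'\circ[g]')_n\qquad\text{or}\qquad C([\theta]'\circ[g]''+[\theta]''\circ[g]')_n,
\]
respectively.
\end{lemma}

\begin{proof}
We have $[\pa_l,X_i]=(\pa_l\theta_i)\pa_3$ for $l=1,2,3$. Each exchange therefore produces a term $Z_1((\pa_l\theta_i)\pa_3Z_2g)$, where $Z_1$ contains $m$ tangential fields and $Z_2$ contains $n-1-m$. Each $m\le n-1$ occurs at most twice. We expand by Leibniz's rule and use $\sum_{m<n}\binom mk=\binom n{k+1}$.
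\end{proof}

Define
\[
N(g)_n=\sup_{t\le T}\max_{|I|=n}\big((n+1)\|X^Ig\|+\nu\|X^Ig\|_{C^{2+\gamma}}\big).
\]

\begin{lemma}\label{lem:N}
Under the bootstrap hypothesis, for $0\le\rho\le2$ and $g$ analytic,
\begin{equation}\label{eq:viscomm}
\nu^{1/2}|[\theta]'\circ[g]'|_{\rho+1/2}+\nu|[\theta]'\circ[g]''+[\theta]''\circ[g]'|_{\rho+1}\lesssim\cE\tn g_\rho,
\end{equation}
and $\tn g_\rho\lesssim|N(g)|_{\rho+1}$.
\end{lemma}

\begin{proof}
Since $s\le\frac32$, we have $\rho+\frac12+s\ge2s-1$ and $\rho+1+s\ge2s-\frac12$. So \eqref{eq:viscomm} follows from Lemma \ref{lem:seq} and \eqref{eq:E}. By interpolation, $(\nu(n+1))^{1/2}\|X^Ig\|_{C^{1+\gamma}}\lesssim N(g)_n$. Moving all ordinary derivatives to the left by Lemma \ref{lem:order}, we get $\tn g_\rho\lesssim|N(g)|_{\rho+1}+\cE\tn g_\rho$. The last term is absorbed.
\end{proof}

\begin{lemma}\label{lem:q}
Under the bootstrap hypothesis,
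\[
|[q]|_{s-1}+|[q]'|_{2s-1}+|[q]^\infty|_s+|[\theta]^\infty|_s\lesssim\cE .
\]
\end{lemma}

\begin{proof}
From $[q]\lesssim[u]+[\theta]*[u]$ we get $|[q]|_{s-1}\lesssim\cE$. By \eqref{eq:q} and $\pa_iq=X_iq-\theta_i\pa_3q$,
\[
[\pa_3q]\lesssim[u]^++[\beta]*[u],\qquad[\pa_iq]\lesssim[q]^++[\theta]*[\pa_3q].
\]
Hence $|[\na q]|_{2s-1}\lesssim\cE$. Lemma \ref{lem:order} gives $[q]'\lesssim[\na q]+[\theta]'\circ[q]'$, so $|[q]'|_{2s-1}\lesssim\cE$.

Next, $\|\na G\|_{L^\infty}\lesssim\|G\|^\gamma\|G\|_{C^{1+\gamma}}^{1-\gamma}$. Since
\[
\gamma(s-1)+(1-\gamma)(2s-1)=s-\gamma^2\le s,
\]
H\"older's inequality for the series gives the bounds on $[q]^\infty$ and $[\theta]^\infty$.
\end{proof}

\section{Elliptic estimate}\label{sec:elliptic}

Here we prove Proposition \ref{prop:elliptic}. The velocity has at most half a derivative, so we need to keep the divergence structure of the commutators.

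\subsection{A chain rule}
Consider families $G=(G_I)$ of functions indexed by all words, with the shuffle product
\[
(GH)_I=\sum_{A\subset\{1,\dots,|I|\}}G_{I_A}H_{I_{A^c}},
\]
where $I_A$ is the subword at the positions in $A$. This product is commutative and associative, and $\pa_1,\pa_2,\pa_3$ act on it entrywise as derivations. A function is identified with the family supported on the empty word. By Leibniz's rule, the map $g\mapsto g^\sharp=(X^Ig)_I$ is multiplicative.

Let $Y=x_3^\sharp-x_3$. Then $Y_\emptyset=0$ and $Y_{Ii}=X^I\theta_i$. The entries of $x_i^\sharp-x_i$ are constant. If $g$ is a polynomial, then $g^\sharp=g(x^\sharp)$, and so
\begin{equation}\label{eq:chain}
\na g^\sharp=(\na g)^\sharp+\na Y\,(\pa_3g)^\sharp .
\end{equation}
Each entry of \eqref{eq:chain} is an identity between linear differential operators. Hence it holds for all smooth $g$.

Let $J=1+\pa_3Y$ and $\{G,H\}_j=\pa_3G\,\pa_jH-\pa_jG\,\pa_3H$. From \eqref{eq:chain} we get $J(\pa_3g)^\sharp=\pa_3g^\sharp$ and $J(\pa_jg)^\sharp=\pa_jg^\sharp+\{Y,g^\sharp\}_j$. Therefore
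\begin{equation}\label{eq:piola}
J(\dv V)^\sharp=\dv V^\sharp+\{Y,V_j^\sharp\}_j,\qquad
J(\{g_1,g_2\}_j)^\sharp=\{g_1^\sharp,g_2^\sharp\}_j .
\end{equation}

For functions $g_1,g_2$ we have
\begin{equation}\label{eq:null}
\|\{g_1,g_2\}_j\|_{C^{\gamma-1}}\lesssim\|\na g_1\|_{L^\infty}\|g_2\|.
\end{equation}
Indeed, $\{g_1,g_2\}_j=\pa_j((g_2-c)\pa_3g_1)-\pa_3((g_2-c)\pa_jg_1)$ for any constant $c$. To estimate $\Delta_l\{g_1,g_2\}_j$ at a point $x$, take $c=g_2(x)$ and move the outer derivative onto the kernel.

\subsection{Treatment of the divergence}
By \eqref{eq:piola}, $\dv u^\sharp=-\{Y,u_j^\sharp\}_j$. Using \eqref{eq:null} in $C^{\gamma-1}$ and the product rule in $C^{1+\gamma}$, we find
\[
D_n\lesssim(n+1)([\theta]^\infty\circ[u])_n+\nu([\theta]'\circ[u]'+[\theta]'\circ[u]''+[\theta]''\circ[u]')_n .
\]
By Lemmas \ref{lem:seq} and \ref{lem:q}, $|[\theta]^\infty\circ[u]|_0\lesssim|[\theta]^\infty|_s|[u]|_{s-1}\lesssim\cE^2$. The other terms are covered by \eqref{eq:viscomm}. Thus $|D|_1\lesssim\cE^2$.

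\subsection{Treatment of the pressure}
Let $\Pi=\na p$ and $Z=u_iX_iu+2Su$, so that $|[Z]|_s\lesssim\cE$. The divergence of \eqref{eq:NS} reads $\dv(\Pi+2Su+u\cdot\na u)=0$. Since $\dv(q\pa_3u)=-\{q,u_j\}_j$, it follows from \eqref{eq:q} that $\dv(\Pi+Z)=\{q,u_j\}_j$. By \eqref{eq:piola} and \eqref{eq:chain},
\begin{align*}
\dv\Pi^\sharp&=-\dv Z^\sharp-\{Y,(\Pi+Z)_j^\sharp\}_j+\{q^\sharp,u_j^\sharp\}_j,\\
\PP\Pi^\sharp&=-\PP(\na Y\,\Pi_3^\sharp).
\end{align*}
Every periodic field satisfies $\|V\|\lesssim\|\PP V\|+\|\dv V\|_{C^{\gamma-1}}$. With \eqref{eq:null}, this gives
\[
[\Pi]\lesssim[Z]+[\theta]'\circ([\Pi]+[Z])+[q]^\infty*[u].
\]
By Lemmas \ref{lem:seq} and \ref{lem:q}, $|[\Pi]|_s\lesssim\cE+\cE|[\Pi]|_s$. This completes the proof of Proposition \ref{prop:elliptic}. \qed

\section{Transport and dissipation}

\subsection{A Lipschitz drift}
All norms in the next lemma include a supremum over $[0,T]$, except those of the initial datum.

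\begin{lemma}\label{lem:TD}
Let $m\ge1$, $\mu\ge hm$ and $0\le\nu\le1$. Let $b,g,G$ be smooth and periodic, with $\|\na b\|_{L^\infty}\le\frac12(h-\gamma)m$ and
\[
(\pa_t+(Sx+b)\cdot\na+\mu-\nu\Delta)g=G.
\]
Then $m\|g\|+\nu\|g\|_{C^{2+\gamma}}\lesssim m\|g(0)\|_{C^{2+\gamma}}+\|G\|$.
\end{lemma}

\begin{proof}
Let $w=Sx+b$. The maximum principle bounds $m\|g\|_{L^\infty}$. Put $\delta w=w(x+y)-w(x)$ and $Z=|y|^{-\gamma}(g(x+y)-g(x))$. Then
\[
\Big(\pa_t+w\cdot\na_x+\delta w\cdot\na_y-\nu\Delta_x+\mu+\gamma\frac{y\cdot\delta w}{|y|^2}\Big)Z=\frac{G(x+y)-G(x)}{|y|^\gamma}.
\]
The zero order coefficient is at least $hm-\gamma-\|\na b\|_{L^\infty}\ge\frac12(h-\gamma)m$. Also $Z\to0$ as $|y|\to0$ or $\infty$. The maximum principle gives $m\|g\|\lesssim m\|g(0)\|+\|G\|$.

It remains to bound $\nu2^{(2+\gamma)l}\|\Delta_lg\|_{L^\infty}$ for $l\ge0$. The commutator $[w\cdot\na,\Delta_l]$ annihilates constants, so its kernel representation gives
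\[
\|[w\cdot\na,\Delta_l]g\|_{L^\infty}\lesssim m2^{-\gamma l}\|g\|.
\]
Let $z(t)$ be any trajectory of $w$, and set $g_l(t,y)=\Delta_lg(t,z(t)+y)$. This function has frequencies of size $2^l$, and
\[
|(\pa_t+\mu-\nu\Delta_y)g_l|\lesssim2^{-\gamma l}\big(\|G\|+m(1+2^l|y|)\|g\|\big).
\]
The heat kernel at time $\nu\tau$, localized smoothly to such frequencies, has $L^1((1+2^l|y|)dy)$ norm at most $Ce^{-c\nu4^l\tau}$. Duhamel's formula at $y=0$ therefore gives
\[
\nu4^l|\Delta_lg(t,z(t))|\lesssim4^l\|\Delta_lg(0)\|_{L^\infty}+2^{-\gamma l}(\|G\|+m\|g\|).
\]
Since $z(t)$ is an arbitrary point, the lemma follows.
\end{proof}

\subsection{Splitting of the transport term}
We now work under the bootstrap hypothesis. Given $n$, let $m=n+1$ and write $u=u^{lo}+u^{hi}$, where $u^{lo}$ is a mollification at scale $1/m$. Then
\[
\|u^{lo}\|_{C^{1+\gamma}}\lesssim m\cE,\qquad\|u^{hi}\|\lesssim\cE,\qquad\|u^{hi}\|_{L^\infty}\lesssim m^{-\gamma}\cE .
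\]
By \eqref{eq:q} and Lemma \ref{lem:q},
\begin{equation}\label{eq:split}
v\cdot\na=(Sx+b)\cdot\na+u_i^{hi}X_i,\qquad b=u_i^{lo}X_i+q\be_3,\qquad\|b\|_{C^{1+\gamma}}\lesssim m\cE .
\end{equation}
So Lemma \ref{lem:TD} applies to $b$ if $\kappa$ is small.

For the remaining part we use
\begin{equation}\label{eq:Xdiv}
X_iG=\pa_iG+\pa_3(\theta_iG)-\beta_iG,
\end{equation}
which shows that $\|X_iG\|_{C^{\gamma-1}}\lesssim\|G\|$. By interpolation, $\|X_iG\|_{L^\infty}\lesssim m^{-\gamma}\|X_iG\|+m\|G\|$. Thus, for $|I|=n$,
\begin{equation}\label{eq:hi}
\|u_i^{hi}X_iX^Ig\|\lesssim\cE L(g)_n,\qquad L(g)_n=(n+1)^{-\gamma}[g]_{n+1}+(n+1)[g]_n .
\end{equation}
Since $s=1+\gamma$, Lemma \ref{lem:seq} gives
\begin{equation}\label{eq:L}
|L(g)|_{\rho+1}\lesssim|[g]|_\rho .
\end{equation}

\subsection{Treatment of the commutator}
Let $\mu_I=\lambda_{i_1}+\dots+\lambda_{i_n}\ge hn$. We apply \eqref{eq:comm} at each letter of $I$ and count as in Lemma \ref{lem:order}. This gives
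\begin{equation}\label{eq:XI}
(\cL+\mu_I)X^Ig=X^I\cL g+\mathcal C_I(g),\qquad\|\mathcal C_I(g)\|\lesssim C(g)_n,
\end{equation}
where $C(g)=[u]^+\circ[g]^++\nu[\theta]'\circ[g]''$. By Lemma \ref{lem:seq} and \eqref{eq:viscomm},
\begin{equation}\label{eq:C}
|C(g)|_{\rho+1}\lesssim|[u]^+|_{\rho+1+s}|[g]^+|_{\rho+s}+\cE\tn g_\rho\lesssim\cE\tn g_\rho,\qquad0\le\rho\le2.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $g$ be analytic and periodic, with $(\cL+\mu)g=G$, $g|_{t=0}=0$ and $\mu\ge h$. Under the bootstrap hypothesis, $\tn g_\rho\lesssim|[G]|_{\rho+1}$ for $0\le\rho\le2$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:TD} to $X^Ig$, with damping $\mu+\mu_I\ge h(n+1)$. By \eqref{eq:split}, \eqref{eq:hi} and \eqref{eq:XI},
\[
N(g)\lesssim[G]+C(g)+\cE L(g).
\]
Lemma \ref{lem:N}, \eqref{eq:L} and \eqref{eq:C} now give $\tn g_\rho\lesssim|[G]|_{\rho+1}+\cE\tn g_\rho$.
\end{proof}

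\section{Velocity}\label{sec:velocity}

This section contains the proof of Proposition \ref{prop:velocity}. Let $|I|=n$, $m=n+1$ and $w=X^Iu$. By \eqref{eq:XI} and \eqref{eq:chain},
\begin{equation}\label{eq:w}
(\cL+\mu_I+S)w+\na X^Ip=H_I,\qquad H_I=\eps X^IF+\mathcal C_I(u)+(\na Y\,\Pi_3^\sharp)_I .
\end{equation}
Let $H_n$ be the supremum of $\|H_I\|$ over $|I|=n$ and $t\le T$. By Proposition \ref{prop:elliptic},
\[
|[\theta]'\circ[\Pi]|_1\lesssim|[\theta]'|_{1+s}|[\Pi]|_s\lesssim\cE^2 .
\]
Lemma \ref{lem:comp} below gives $|[F]|_0\lesssim1$. Together with \eqref{eq:C}, this shows that $|H|_1\lesssim\eps+\cE^2$.

\subsection{Projection}
Write $w=V+\na\varphi$ with $V=\PP w$. Then
\begin{equation}\label{eq:phi}
m\|\na\varphi\|+\nu\|\na\varphi\|_{C^{2+\gamma}}\lesssim D_n .
\end{equation}
The operator $\pa_t+Sx\cdot\na+S$ maps gradients of periodic functions to gradients of periodic functions. Also $b\cdot\na\na\varphi=\na(b\cdot\na\varphi)-(\na b)^T\na\varphi$. Hence there is a periodic $Q$ such that
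\begin{equation}\label{eq:V}
(\pa_t+(Sx+b)\cdot\na+\mu_I+S-\nu\Delta)V+\na Q=\widetilde H,
\end{equation}
where $\widetilde H=H_I-u_i^{hi}X_iw+(\na b)^T\na\varphi$. By \eqref{eq:split} and \eqref{eq:hi}, $\|\widetilde H\|\lesssim H_n+\cE L(u)_n$.

Since $\dv V=0$, we have
\begin{gather*}
\Delta Q=\dv\big(\widetilde H-V\cdot\na b+V\dv b\big)-2(1+\lambda_i)\pa_iV_i,\\
\Delta V_3=\pa_i\pa_iV_3-\pa_3\pa_iV_i .
\end{gather*}
Let $\Gamma_n$ be the supremum of $\|\na'V\|_{C^{\gamma-1}}+|\fint V|$ over $|I|=n$ and $t\le T$. The two equations give
\[
\|\na Q\|+\|V_3\|\lesssim H_n+\cE L(u)_n+\Gamma_n .
\]

In \eqref{eq:V} we replace $S$ by $\operatorname{diag}(\lambda_1,\lambda_2,h)$, and we move $\na Q$ and the resulting multiple of $V_3$ to the right-hand side. Each component now has damping at least $hm$. By Lemma \ref{lem:TD} and \eqref{eq:phi},
\begin{equation}\label{eq:Nu}
N(u)_n\le C(B_n+\Gamma_n),\qquad B_n=\eps C^nn!+H_n+D_n+\cE L(u)_n .
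\end{equation}
The first term of $B_n$ bounds the initial datum. By the estimates above, $|B|_1\lesssim\eps+\cE^2$.

\subsection{Treatment of $\Gamma_n$}
The term $\Gamma_n$ is linear, so smallness does not help. We use two different bounds.

First, $\Gamma_n\lesssim[u]_n\le N(u)_n/(n+1)$. So there is a fixed $n_0$ such that $N(u)_n\lesssim B_n$ for all $n\ge n_0$.

Second, let $n<n_0$. By \eqref{eq:Xdiv}, $\|\na'w\|_{C^{\gamma-1}}\lesssim[u]_{n+1}+\cE[u]_n$. The mean $\fint V=\fint w$ vanishes for $n=0$. For $n\ge1$ it is $O(\cE[u]_{n-1})$, because $\fint X_iG=-\fint\beta_iG$. Hence $\Gamma_n\lesssim N(u)_{n+1}+\cE^2$.

A downward induction from $n_0$ in \eqref{eq:Nu} gives $|N(u)|_1\lesssim\eps+\cE^2$. By Lemma \ref{lem:N}, Proposition \ref{prop:velocity} is proved. \qed

\section{Frame and vorticity}\label{sec:frame}

We now prove Proposition \ref{prop:frame}.

\subsection{Estimates of $\theta$ and $\beta$}
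We apply Lemma \ref{lem:scalar} to \eqref{eq:theta} with $\rho=s-1$, and to \eqref{eq:beta} with $\rho=2s-1$. This gives
\begin{align*}
\tn\theta_{s-1}&\lesssim|[u]^+|_s+|[\theta]*[u]^+|_s\lesssim\tn u_0+\cE^2,\\
\tn\beta_{2s-1}&\lesssim|[u]^{++}|_{2s}+|[\beta]*[u]^+|_{2s}\lesssim\tn u_0+\cE^2 .
\end{align*}
We have $\pa_3\theta_i=\beta_i$ and $\pa_j\theta_i=X_j\theta_i-\theta_j\beta_i$. Moving one ordinary derivative to the right by Lemma \ref{lem:order}, we obtain
\begin{align*}
[\theta]'&\lesssim[\theta]^++[\beta]+[\theta]*[\beta]+[\theta]'\circ[\theta]',\\
[\theta]''&\lesssim([\theta]')^++[\beta]'+[\theta]'*[\beta]+[\theta]*[\beta]'+[\theta]'\circ[\theta]''+[\theta]''\circ[\theta]' .
\end{align*}
By Lemma \ref{lem:seq},
\[
|[\theta]'|_{2s-1}+\nu^{1/2}|[\theta]''|_{2s-1/2}\lesssim\tn\theta_{s-1}+\tn\beta_{2s-1}+\cE^2 .
\]
Thus $\cE\lesssim\tn u_0+\cE^2$.

\subsection{Estimate of the vorticity}
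If $\nu>0$, then $\|\na u\|_{L^\infty}\lesssim\nu^{-1/2}\cE$. Let $\nu=0$, and put $\mathbf n=X_1\times X_2=(-\theta_1,-\theta_2,1)$. We have
\begin{gather*}
\omega\cdot\mathbf n=(X_1u)\cdot X_2-(X_2u)\cdot X_1,\qquad\pa_3u\cdot\mathbf n=-X_iu_i,\\
\pa_3u\cdot X_i=X_iu_3+\omega\cdot(\be_3\times X_i).
\end{gather*}
Hence $|\omega\cdot\mathbf n|\lesssim1$ and $|\na u|\lesssim1+|\omega|$ pointwise. The vorticity equation is
\[
(\pa_t+v\cdot\na)\omega=S\omega+\omega_iX_iu+(\omega\cdot\mathbf n)\pa_3u+\eps\curl F.
\]
Its right-hand side is $O(1+|\omega|)$, so $\|\na u\|_{L^\infty}\lesssim e^{Ct}$. \qed

\section{Comparison with the linear flow}\label{sec:linear}

From now on \eqref{eq:global} is available.

\subsection{Proof of Proposition \ref{prop:linear}}
Let $G=\eps F+\nu\Delta u-\dv(u\otimes u)$. For $0\le\tau\le t$, we have as in \eqref{eq:linsol}
\begin{equation}\label{eq:duh}
\hat u(t,k)=P_k\Big[e^{-\tau S}\hat u(t-\tau,e^{\tau S}k)+\int_0^\tau e^{-\tau'S}\hat G(t-\tau',e^{\tau'S}k)\,d\tau'\Big].
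\end{equation}
Here $|\hat G-\eps\hat F|\lesssim\eps^2|k|+\eps\nu|k|^2$. Moreover, \eqref{eq:Xdiv} and induction give, for $k\ne0$,
\begin{equation}\label{eq:FX}
\big|\widehat{X_i^nu}(k)-\widehat{\pa_i^nu}(k)\big|\le C_n\eps^2|k|^n .
\end{equation}

Take $\nu=0$ and $\tau=t$, and let $\eps\to0$. Then $\eps^{-1}X_i^nu\to\pa_i^nU$ mode by mode. Passing to the limit in each dyadic block, we obtain
\begin{equation}\label{eq:Ubound}
\sup_{t\ge0}\|\pa_i^nU(t)\|\le C_n\qquad\text{for all }n\ge0 .
\end{equation}

Now let $d=\eps^{-1}u-U$ for general $\eps,\nu$. Fix $K$, a frequency $0<|k|\le K$, and $\tau$ large in terms of $K$. Suppose first that $t\ge\tau$. The vector $e^{\tau S/2}k\in\Lambda^*_{t-\tau/2}$ has length at least $k_0$, while its third component is at most $Ke^{-\tau/2}$. So its horizontal part is at least $k_0/2$. It follows that $\tilde k=e^{\tau S}k$ satisfies
\[
|\tilde k'|\ge\tfrac12k_0e^{h\tau/2}\ge|\tilde k_3| .
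\]
We use \eqref{eq:FX} and \eqref{eq:Ubound} with a fixed $n\ge4/h$, and get $|\hat d(t-\tau,\tilde k)|\lesssim e^{-2\tau}+\eps$. Since $|e^{-\tau S}|=e^\tau$, \eqref{eq:duh} gives
\[
|\hat d(t,k)|\le Ce^{-\tau}+C_{K,\tau}(\eps+\nu).
\]
For $t\le\tau$ the same bound holds, because $d(0)=0$.

By \eqref{eq:lattice} there are $O(K^3)$ frequencies with $|k|\le K$. Also $\|d\|\lesssim1$. Using a smooth frequency cutoff, we conclude that
\[
\|d(t)\|_{L^\infty}\lesssim K^{-\gamma}+K^3e^{-\tau}+C_{K,\tau}(\eps+\nu).
\]
We choose $K$ large, then $\tau$ large, and then $\eps+\nu$ small. \qed

\subsection{Increments of the linear flow}

\begin{lemma}\label{lem:lininc}
For $0<r\le1$ we have $|\delta_rU_1|\lesssim r^{\lambda_1}$. If $\eta>0$ and $r$ is small in terms of $\eta$, then
\[
\liminf_{T\to\infty}\av{|\delta_rU_2|^2}\gtrsim\eta^2r^{2h}.
\]
\end{lemma}

\begin{proof}
Since $\Delta P=-2(1+\lambda_i)\pa_iU_i$, the function $F_1-\pa_1P$ is bounded and Lipschitz by \eqref{eq:Ubound}. We integrate $(\pa_t+Sx\cdot\na+\lambda_1)U_1=F_1-\pa_1P$ along characteristics and get
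\[
|\delta_rU_1|\lesssim e^{-\lambda_1t}\min(1,re^t)+\int_0^\infty e^{-\lambda_1\tau}\min(1,re^\tau)\,d\tau\lesssim r^{\lambda_1}.
\]

Let $\mathcal H_k=\overline{\hat U}\cdot(\sqrt{-1}\,k\times\hat U)$ be the helicity of the mode $k$. Along $k(t)=e^{-tS}\xi$ it is changed only by the force. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Since $\dot k_3=k_3$,
\[
\frac d{dt}\sum_k\chi(rk_3)\mathcal H_k=\sum_krk_3\chi'(rk_3)\mathcal H_k+2\fint U\cdot\curl F+O(r).
\]
By \eqref{eq:Ubound}, the sum on the left is bounded in time.

Next, $|\mathcal H_k|\lesssim|k_3||\hat U_1||\hat U_2|+|k'||\hat U'||\hat U_3|$. On the support of $\chi'(rk_3)$, the symbol of $\delta_r$ is bounded below, and $|\hat U_3|\le r|k'||\hat U'|$ by incompressibility. Averaging in time, we obtain
\begin{align*}
\eta&\lesssim r^{-1}\liminf_{T\to\infty}\av{|\delta_rU_1|^2}^{1/2}\av{|\delta_rU_2|^2}^{1/2}+r\\
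&\lesssim r^{-h}\liminf_{T\to\infty}\av{|\delta_rU_2|^2}^{1/2}+r .
\end{align*}
This proves the lemma.
\end{proof}

\section{Lower bound in the inertial range}\label{sec:lower}

It remains to prove Proposition \ref{prop:lower}. In this section constants may also depend on $\sigma$, and $0<r\le1$.

\subsection{Equation for the increments}
Let $a_i=u\cdot X_i=u_i+\theta_iu_3$. From \eqref{eq:NS} and \eqref{eq:theta},
\begin{equation}\label{eq:a}
(\pa_t+v\cdot\na+\lambda_i)a_i=(\eps F+\nu\Delta u)\cdot X_i-X_ip+u_3\big(X_iq+u_jX_i\theta_j+\nu\Delta\theta_i\big).
\end{equation}
By \eqref{eq:global}, Lemma \ref{lem:q} and Proposition \ref{prop:elliptic}, the functions $\theta_i$, $q$, $X_iq$, $X_i\theta_j$ and $X_ip$ have $W^{1,\infty}$ norm $O(\eps)$.

Put $W=(\delta_ra_1,\delta_ra_2)$. Since $u_3=q+\theta_ju_j$, we have pointwise
\begin{equation}\label{eq:Wu}
|W|\lesssim|\delta_ru|+\eps r,\qquad|\delta_ru|\lesssim|W|+\eps r .
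\end{equation}
We decompose the relative velocity of the two points as
\[
\delta_rv=(\delta_ru_j)X_j(x+r\be_3)+A\be_3,\qquad A=-r+\delta_rq+u_j(x)\delta_r\theta_j .
\]
Observe that $\pa_rA=-1+O(\eps)$ and $A=-r(1+O(\eps))$.

Let $\mathcal D=\pa_t+v\cdot\na_x+A\pa_r$. Then
\[
\mathcal DW_i=\delta_r\big((\pa_t+v\cdot\na)a_i\big)-(\delta_ru_j)(X_ja_i)(x+r\be_3).
\]
By \eqref{eq:a}, \eqref{eq:Wu} and \eqref{eq:visc},
\begin{equation}\label{eq:DW}
|\mathcal DW_i+\lambda_iW_i|\lesssim\eps|W|+\eps(r+\nu^{\gamma/2}).
\end{equation}
The error is small relative to $W$ itself, which is what a lower bound requires.

\subsection{A monotonicity formula}
Let $\iota=\operatorname{sign}(\sigma-\lambda_1)$ and $\mathcal Q=W_2^2+\iota W_1^2$. By \eqref{eq:DW},
\[
(\mathcal D+2\sigma)\mathcal Q\ge2(\sigma-h)W_2^2+2|\sigma-\lambda_1|W_1^2-C\eps|W|\big(|W|+r+\nu^{\gamma/2}\big).
\]
For small $\eps$, the right-hand side is at least $c|W|^2-C\eps^2(r^2+\nu^\gamma)$.

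Define $\Phi(r)=\av{(-A/r)\mathcal Q}$. Then $\Phi=\av{\mathcal Q}+O(\eps\av{|W|^2})$. Since $\dv v=0$ and $|\mathcal Q|\lesssim\eps^2$,
\begin{align*}
\av{\mathcal D\mathcal Q}&=-(r\Phi)'-\av{\mathcal Q\,\pa_rA}+O(\eps^2/T)\\
&=-r\Phi'+O(\eps\av{|W|^2})+O(\eps^2/T).
\end{align*}
The terms $O(\eps\av{|W|^2})$ are absorbed by $c\av{|W|^2}$. We arrive at
\[
r\Phi'-2\sigma\Phi\le C\eps^2\big(r^2+\nu^\gamma+T^{-1}\big).
\]
We multiply by $r^{-2\sigma-1}$ and integrate from $r$ to $r_0$. As $\sigma<1$, this gives
\begin{equation}\label{eq:mono}
\frac{\Phi(r)}{r^{2\sigma}}\ge\frac{\Phi(r_0)-C\eps^2r_0^2}{r_0^{2\sigma}}-C\eps^2\frac{\nu^\gamma+T^{-1}}{r^{2\sigma}},\qquad0<r\le r_0 .
\end{equation}

\subsection{Conclusion}
For fixed $r_0$, Proposition \ref{prop:linear} gives, uniformly in $T$,
\[
\eps^{-2}\Phi(r_0)=\av{|\delta_{r_0}U_2|^2+\iota|\delta_{r_0}U_1|^2}+o(1)\qquad\text{as }\eps+\nu\to0 .
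\]
If $\iota=-1$, then $\lambda_1>\sigma>h$, so $r_0^{2\lambda_1}\ll r_0^{2h}$ for small $r_0$. By Lemma \ref{lem:lininc}, in both cases we can fix $r_0$ small, and then take $\eps+\nu$ small, so that
\[
\liminf_{T\to\infty}\Phi(r_0)-C\eps^2r_0^2\ge c\eta^2\eps^2r_0^{2h}.
\]
Now \eqref{eq:mono} gives
\[
\liminf_{T\to\infty}\Phi(r)\ge c'\eps^2r^{2\sigma}-C\eps^2\nu^\gamma,\qquad0<r\le r_0,
\]
with $c'>0$ depending on $\eta$. By \eqref{eq:Wu}, $\Phi(r)\lesssim\av{|\delta_ru|^2}+\eps^2r^2$. Choosing $r_1$ and $c_1$ small proves Proposition \ref{prop:lower}. \qed

\section{Appendix}

\subsection{Local theory}\label{sec:local}
In the variable $y=e^{-tS}x$, \eqref{eq:NS} is the Navier--Stokes or Euler system on the fixed torus $\R^3/\Lambda$, with a flat metric depending smoothly on time. Given $u$, \eqref{eq:theta} is a transport--diffusion equation with a quadratic term of order zero.

We use the classical local theory in the following form. There is a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\na u\|_{L^\infty}+\|\theta\|_{L^\infty}$ is unbounded on that interval. For analytic data and force, $u,p,\theta$ are analytic in $x$, uniformly on compact subintervals. See \cite{BB,LO,KV}. The Fourier energy estimates of \cite{LO,KV} are unaffected by the time dependence of the metric, and the viscous term has the good sign in them. We use no quantitative information on the radius of analyticity.

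A product of $n$ analytic vector fields, taken from a finite set and applied to an analytic function, is bounded by $C^{n+1}n!$ \cite{Nel}. Hence, for $T<T^*$, the sequences $[g]$, $[g]'$, $[g]''$ used above are $O(C_T^{n+1}n!)$. Since $s>1$, their weighted series converge locally uniformly in $T$. This justifies the absorption arguments and the continuity of $\cE$.

\subsection{Composition lemma}

\begin{lemma}\label{lem:comp}
Under \eqref{eq:adm} and the bootstrap hypothesis, $|[F]|_0\lesssim1$.
\end{lemma}

\begin{proof}
As for \eqref{eq:chain}, Taylor's formula for polynomials extends to smooth functions:
\[
F^\sharp=\sum_\alpha\frac{\pa^\alpha F}{\alpha!}(x^\sharp-x)^\alpha .
\]
The sum is finite in each entry. The entries of $x^\sharp-x$ of length $n$ are bounded in $C^\gamma$ by $A_n$, where $A_0=0$, $A_1=1+[\theta]_0$, and $A_n=[\theta]_{n-1}$ for $n\ge2$. Thus $|A|_0\lesssim1+|[\theta]|_s\lesssim1$.

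If $n=n_1+\dots+n_m$ and all the summands are positive, then $n!/(n_1!\cdots n_m!)\ge m!$. So the $m$-fold product satisfies $|A*\dots*A|_0\le(m!)^{1-s}|A|_0^m$. By \eqref{eq:adm},
\[
|[F]|_0\lesssim\sum_{m\ge0}C^m(m!)^{1-s}\lesssim1. \qedhere
\]
\end{proof}

\subsection{Forces with positive helicity input}\label{sec:example}
Take $U_{in}=0$ and
\[
\hat F(t,k)=c_0e^{-|k|^2}P_k\big(1,\sqrt{-1}\,k_3,0\big),\qquad k\in\Lambda_t^*\setminus\{0\}.
\]
By \eqref{eq:lattice}, this pair is admissible for small $c_0>0$.

Let $\xi\in\Lambda^*\setminus\{0\}$, $k(\tau)=e^{-\tau S}\xi$ and $\phi(\tau)=e^{-|k(\tau)|^2}$. Formula \eqref{eq:linsol} gives
\begin{gather*}
\hat U(T,k(T))=c_0P_{k(T)}e^{-TS}\big(\alpha_1,\sqrt{-1}\,\xi_3\alpha_2,0\big),\\
\alpha_1=\int_0^Te^{\lambda_1\tau}\phi\,d\tau,\qquad\alpha_2=\int_0^Te^{(1+\lambda_2)\tau}\phi\,d\tau .
\end{gather*}
The helicity of a mode is a determinant, and $\det e^{-TS}=1$. Therefore $\mathcal H_{k(T)}=2c_0^2\xi_3^2\alpha_1\alpha_2$. We write $\alpha_1\alpha_2$ as a double integral and keep the part where the two times differ by at most $1$. For $T\ge1$ this gives
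\[
2T\av{U\cdot\curl F}=\sum_k\mathcal H_k(T)\gtrsim c_0^2\int_0^T\sum_{k\in\Lambda_\tau^*}k_3^2e^{-10|k|^2}\,d\tau .
\]
By \eqref{eq:lattice} and Minkowski's second theorem, $\Lambda_\tau^*$ contains three independent vectors of bounded length. Their determinant is at least the covolume, so one of them has $|k_3|\gtrsim1$. Hence $\eta>0$.

Finally, $U$ depends linearly on $(F,U_{in})$ and obeys \eqref{eq:Ubound}. So $\eta$ is locally Lipschitz in the analytic norm of \eqref{eq:adm}, and the condition $\eta>0$ is open.

\end{document}
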